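# Non-extinction of Brownian Fleming–Viot systems at planar corners and cusps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that there is an absolute constant $N_0$ such that the Brownian Fleming–Viot system with $N\ge N_0$ particles exists for all time in every polygon, every bounded convex planar domain, and every bounded planar domain with piecewise analytic boundary. The angles may be arbitrarily small, and outward cusps are allowed. This settles the planar case of the polyhedral problem of Bieniek, Burdzy and Finch for all but finitely many population sizes. The mechanism is selection: particles in wider parts of a channel die less often, so the population drifts away from the tip. This drift tends to zero with the angle, so errors that are merely small in $N$ cannot be neglected. We determine its sign through a sharp estimate of fixation probabilities in an interval and a coupling that turns the taper of the channel into a Girsanov drift.

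## 1 Introduction

In the Brownian Fleming–Viot system, $N$ particles perform independent Brownian motions in a domain $D$. A particle that reaches $\partial D$ dies and restarts at the position of a uniformly chosen survivor, its donor. Let $\tau_n$ be the $n$th death time and put $\tau_\infty=\lim_n\tau_n$. The system exists for all time only if $\tau_\infty=\infty$.

The model is due to Burdzy, Hołyst, Ingerman and March [1, 2]. Lin and Lu [3] recently showed that existence can fail: for each $N\ge3$ they constructed a bounded domain in $\mathbb R^3$, with infinitely many holes, in which $\tau_\infty<\infty$ has positive probability. The question is therefore which domains are safe.

This question is open for the simplest nonsmooth shapes. Bieniek, Burdzy and Finch [4] proved non-extinction for two particles in polyhedra and posed the case of more particles as an open problem. To our knowledge, no published result covers a triangle or a square for any $N\ge3$.

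Call a bounded planar domain *piecewise smooth* if it has the following two properties.

- Its boundary is a finite union of compact regular $C^1$ arcs that meet only at their endpoints. Near an endpoint, the domain then consists of finitely many sectors.
- Each sector of angle zero, called a *cusp*, has sides that are real-analytic up to the tip.

**Theorem 1.1 (A universal population size).** *There is an absolute constant $N_0$ with the following property. Let $D\subset\mathbb R^2$ be a bounded domain that is convex or piecewise smooth. Then, for every $N\ge N_0$ and every $z\in D^N$,*
$$\mathbb P_z(\tau_\infty=\infty)=1 .$$

The point is that $N$ is fixed before the domain. One population size works for every triangle, however thin, and for the cusp between two tangent circles.

The theorem does not resolve the whole polyhedral problem. The sizes $3\le N<N_0$ and polyhedra in higher dimensions are not treated, and we do not compute $N_0$.

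### 1.1 The drift in a thin channel

Consider a wedge of angle $\pi\alpha$ with $\alpha$ small. Locally it looks like a straight strip, in which the population performs a symmetric random walk. The wedge adds a drift of order $\alpha$, which acts over about $\alpha^{-2}$ generations.

Large-population approximations do not determine the sign of this drift. Their errors are powers of $1/N$, whereas $\alpha$ can be arbitrarily small with $N$ fixed. At a cusp, $\alpha$ tends to zero inside a single domain. Every error term must therefore vanish exactly in the straight strip.

### 1.2 Fixation probabilities and a change of measure

In a straight strip, the probability $p_j$ that particle $j$ becomes the ancestor of the whole population depends only on the transverse coordinates. For any inherited weights $\xi_j$, the sum $\sum_jp_j\xi_j$ is an exact martingale.

We use this sum as a Lyapunov function in the wedge, with $\xi_j$ an increasing function of the distance from the tip. Let $V$ be the empirical variance of the weights. Selection then gives a gain of order $V$ per generation, as in Price's covariance formula [5].

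Two estimates control the error. First, replacing $p_j$ by the normalized ground state changes the sum by at most $N^{-2/3}V^{1/2}$ (Theorem 3.1). Second, over one generation, the laws of the system in the wedge and in the strip are within Hellinger distance $C(N(V+\alpha^2))^{1/2}$. The product of these two bounds is at most $CN^{-1/6}(V+\alpha^2)$. This is a small fraction of the gain, uniformly in the angle.

### 1.3 Related work

Löbus [6] proved non-extinction under an interior ball condition. The main theorem of [4] treats Lipschitz domains with a small constant, less than $1$ in the plane. Grigorescu and Kang [7] require an integrable Martin kernel. In the plane, both conditions exclude angles of $\pi/2$ or less. Kwaśnicki [8] proved non-extinction for $N=2$ in every bounded domain. The restriction on the Lipschitz constant reappears in the work of Burdzy and Engländer on the spine [9].

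Several of our tools come from earlier work.

- The weighted martingale in Section 2.1 is due to Villemonais [10]; see also Cérou, Delyon, Guyader and Rousset [11].
- The boundary function in Section 2.2 and the event in Lemma 2.4 are adapted from [3, Section 4].
- Tough [12] weighted particles by the principal eigenfunction to obtain a Wright–Fisher limit. Theorem 3.1 is a quantitative estimate for that weighting.
- Section 4.3 uses coupling by change of measure, in the manner of Arnaudon, Thalmaier and Wang [13].

### 1.4 Organization

Section 2 contains the basic estimates, and Section 3 treats fixation in an interval. Sections 4 and 5 prove escape from thin channels and from all wedges. Section 6 proves Theorem 1.1.

## 2 Dynamics and weighted ancestry

Until Section 6, $c$ and $C$ are positive absolute constants, and $N$ exceeds an absolute constant. A constant $c_N$ may depend on $N$. An event is *rare* if its probability is at most $C_kN^{-k}$ for every $k$.

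Write $K_t$ for the number of deaths up to time $t$, and put
$$v_t=(1-1/N)^{K_t},$$
with $v_t=0$ after $\tau_\infty$. Each living particle has a continuous ancestral line. For a functional $f$ of such a line, $\mu_tf$ denotes its average over the $N$ particles at time $t$.

Let $\mathsf E_i$ be expectation for one killed path started from particle $i$, let $\zeta$ be its lifetime, and put $\mathsf E=N^{-1}\sum_i\mathsf E_i$. The killed semigroup is $P_t$.

In a planar domain, the *depth* of a particle is its distance to the boundary, and $M_t$ is the largest depth. The process $M$ is continuous. By [4, Lemma 5.2],
$$M_t\to0\quad\text{as }t\uparrow\tau_\infty,\qquad\text{almost surely on }\{\tau_\infty<\infty\}. \tag{2.1}$$

### 2.1 The weighted martingale

**Lemma 2.1.** *Let $f$ be a functional of a path on $[0,t]$.*

*(a) The variable $v_t\mu_tf$ has mean $\mathsf E[f;\zeta>t]$ and variance at most $2N^{-1}\mathsf E[f^2;\zeta>t]$.*

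*(b) If $|f|\le1$, it differs from its mean by more than $sN^{-1/2}$ with probability at most $Ce^{-cs}$.*

*(c) If $G\ge0$ is an adapted nondecreasing functional and $\sigma\le t$ is a stopping time, then $\mathbb E[v_\sigma\mu_\sigma G]\le\mathsf EG_{t\wedge\zeta}$.*

*Proof.* By truncation we may take $f$ bounded. Let $f_s$ be the conditional expectation of $f1_{\{\zeta>t\}}$ given the path up to time $s$. This is a continuous martingale that vanishes at death. A replacement multiplies $\mu_sf_s$ by $N/(N-1)$ in conditional mean. Hence $v_s\mu_sf_s$ is a martingale, which gives the mean in (a).

The same argument applied to the conditional expectation of $G_{t\wedge\zeta}$ gives a supermartingale, because a nonnegative term is discarded at each death. This proves (c).

Since $v\le1$, the continuous part of $v_s\mu_sf_s$ has expected quadratic variation at most $N^{-1}\mathsf E[f^2;\zeta>t]$. Its $m$th jump has conditional variance at most
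$$N^{-2}(1-1/N)^m\,(v\,\mu f_s^2)(\tau_m-).$$
The last factor has mean at most $\mathsf E[f^2;\zeta>t]$. Summing over $m$ completes (a).

If $|f|\le1$, the same calculation bounds the conditional variance remaining after any stopping time by $2/N$. The jumps are at most $2/N$. The John–Nirenberg inequality gives (b). ∎

### 2.2 Systems in a strip

Write points of $S=\mathbb R\times(0,\pi)$ as $(u,\theta)$. If $\mathcal F$ is conformal on $S$, Brownian motion in $\mathcal F(S)$ corresponds to the generator
$$\mathcal L=\tfrac12a\Delta,\qquad a=e^{-2h},\qquad h=\log|\mathcal F'|.$$

In this subsection, $h$ is any smooth function with
$$h\ge-C,\qquad|\nabla h|+|\nabla^2h|\le1. \tag{2.2}$$
Put $\rho=e^h\sin\theta$. Along a path, $\rho$ has quadratic variation rate $1+O(\sin\theta)$ and drift $O(e^{-h})$. Define
$$\Phi_t=1\big/\mu_t\bigl(\rho^2/(1+\rho^2)\bigr).$$
Let $J$ be the largest $u$-displacement of any ancestral line during $[0,1]$, including lines that die.

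**Lemma 2.2.** *The following hold from every initial configuration.*

*(a) The process $e^{K_t/(2N)-Ct}\Phi_t$ is a supermartingale. In particular, $\tau_\infty=\infty$.*

*(b) For $1\le k\le cN$, the process $e^{-Ckt}\Phi_t^k$ is a supermartingale, and $\mathbb E\Phi_1^k\le C^k$.*

*(c) $\mathbb P(J>s)\le CNe^{-cs^2}$.*

*Proof.* For $t\le1$, the function $g=\rho^2/(t+\rho^2)$ satisfies
$$t\mathcal Lg\ge\tfrac34-Cg,\qquad ta|\nabla g|^2\le Cg .$$
First take $t=1$. Between deaths, $\Phi^k$ has drift at most $Ck\Phi^k-\frac k2\Phi^{k+1}$ when $k\le cN$.

A death with donor $j$ divides $\Phi$ by $1+z_j$, where $z_j\ge0$ and $\sum_jz_j=1$. The mean factor is therefore at most $e^{-1/(2N)}$. This proves both supermartingale statements. The drift of $s^{k+1}\Phi_s^k$ is at most $C^k$ for $s\le1$, which completes (b).

For general $t$, the same argument gives $\mathbb Ee^{(K_{2t}-K_t)/(2N)}\le C$. Apply Lemma 2.1(c) on $[t,2t]$ with $G=\exp(c\sup|u-u_t|^2/t)$, and split according to whether $v_{2t}/v_t\ge e^{-cs^2/2}$. The displacement on $[t,2t]$ exceeds $s\sqrt t$ with probability at most $CNe^{-cs^2}$. Summing over dyadic $t$ proves (c). ∎

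By (b), the event $\{\Phi_1>C\}$ is rare from every start.

If $\Phi_0\le C$, then at least $cN$ particles have $\rho\ge c$. Lemma 2.1(b) then shows that $\{v_2<c\}$ is rare. From any start, (a) gives $\mathbb Ev_2^{-1/3}\le C\Phi_0$. The next lemma uses only these two bounds on $v_2$.

**Lemma 2.3.** *Let $G$ be as in Lemma 2.1(c) on $[0,2]$, and put $\gamma=N^{-1}\sum_i(\mathsf E_iG^8)^{1/8}$. For every stopping time $\sigma\le2$, we have $\|\mu_\sigma G\|_2\le CN\Phi_0\gamma$ and*
$$\mathbb E\mu_\sigma G+N^{-1}\mathbb E\sum_{\tau_m\le\sigma}\mu_{\tau_m}G\le\begin{cases}C\gamma,&\text{if }\Phi_0\le C,\\ CN\Phi_0\gamma,&\text{in general.}\end{cases}$$

*Proof.* Lemma 2.1(c) gives $\mathbb E[v_\sigma(\mu_\sigma G)^8]\le(N\gamma)^8$. Hölder's inequality then gives $\|\mu_\sigma G\|_2\le CN\gamma\Phi_0^{3/8}$.

We also have $\mathbb P(K_2\ge m)\le C\Phi_0e^{-m/(3N)}$. Cauchy–Schwarz now proves the general bound.

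If $\Phi_0\le C$, apply Lemma 2.1(c) on $\{v\ge c\}$ and Cauchy–Schwarz on its rare complement. ∎

### 2.3 Collapse to one ancestor

**Lemma 2.4.** *Let $D$ be a planar domain whose boundary components have diameter at least $r=M_0$. With probability at least $c_N$, the following hold.*

- *At time $r^2$, all particles descend from the initially deepest one and lie within $r/2$ of its starting point.*
- *Until then, $M\ge r/2$ and no ancestral line moves farther than $Cr$.*

*Proof.* Require the deepest particle to move less than $r/4$. Require the first path of each other particle to make a small loop around its nearest boundary point before time $r^2$, while staying within distance $Cr$. This forces that particle to die. Require its donor to be the deepest particle, and its next path to move less than $r/4$.

These conditions concern independent paths and donor choices, and each has probability at least $c/N$. ∎

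## 3 Fixation probabilities in an interval

Consider the system driven by Brownian motion in $(0,\pi)$. Give each particle a weight $\xi_j$, which is inherited at copying. Put $F=\sum_j\sin\theta_j$ and
$$\bar\xi=\frac1F\sum_j\xi_j\sin\theta_j,\qquad V=\frac1N\sum_j(\xi_j-\bar\xi)^2,\qquad W=\frac1F\sum_j(\xi_j-\bar\xi)^2\sin\theta_j. \tag{3.1}$$

Let $p_j$ be the probability that all particles eventually descend from particle $j$. By reflection symmetry, $p_j$ depends only on the numbers $\sin\theta_i$. It is unchanged if all particles run at another common speed.

**Theorem 3.1.** *Fix $c_0>0$. If $N$ is large and $F\ge c_0N$, then*
$$\Bigl|\sum_jp_j\xi_j-\bar\xi\Bigr|\le N^{-2/3}V^{1/2}.$$

Since $F/N\ge1/\Phi$, we may decrease $c_0$ so that $\{F_t<c_0N\}$ is rare for $t\ge1$, from every start. Constants in this section may depend on $c_0$.

### 3.1 A corrected martingale

Write $\langle f\rangle=F^{-1}\sum_j(\xi_j-\bar\xi)f(\theta_j)$, so that $\langle\sin\rangle=0$. Choose the constant $b$ for which
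$$\chi''+\chi=4\cos^2-b\sin,\qquad\chi(0)=\chi(\pi)=0,$$
has a solution. Define
$$\hat\xi=\bar\xi-\frac{\langle\sin^2\rangle}F+\frac{4\langle\chi\rangle}{\pi N}.$$

**Lemma 3.2.** *The process $\hat\xi$ is a martingale plus*
$$2\int\langle\cos^2\rangle\Bigl(\frac4{\pi N}-\frac1F\Bigr)dt+O(N^{-2})\int\Bigl(\frac NF\Bigr)^C\mu|\xi-\bar\xi|\,\Bigl(dt+\frac{dK}N\Bigr). \tag{3.2}$$

*Proof.* Between deaths, $\bar\xi$ has drift $-\langle\cos^2\rangle/F$. With donor $j$, it jumps by $(\xi_j-\bar\xi)\sin\theta_j/(F+\sin\theta_j)$. To leading order, the mean jump is $-\langle\sin^2\rangle/((N-1)F)$.

Now let $f$ be smooth and vanish at $0$ and $\pi$. The quantities $\langle f\rangle$ and $\langle f\rangle/F$ are homogeneous, of degrees $0$ and $-1$, in sums over the particles. Their first-order drifts are
$$\tfrac12\langle f''+f\rangle\qquad\text{and}\qquad\langle\tfrac12f''+f\rangle/F .$$
A death multiplies each sum by $N/(N-1)$ in mean. The first-order mean jumps are therefore $0$ and $-\langle f\rangle/((N-1)F)$.

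Thus the leading jump terms of $\hat\xi$ cancel. Since $\frac12(\sin^2)''+\sin^2=\cos^2$, the leading drift terms add up to the first integral in (3.2).

Every omitted Itô or Taylor term is linear in $\xi-\bar\xi$ and has one more factor $1/F$. These terms give the second integral. Lemma 2.2 supplies the required integrability. ∎

### 3.2 Decay of the variance

Put $\ell=\frac14\log N$, and start with $F\ge c_0N$. The first two Dirichlet eigenvalues are $1/2$ and $2$. For each $t\le\ell+1$, Lemma 2.1(b) and the sine expansion of $P_t$ show that, off a rare event,
$$v_t\asymp e^{-t/2},\qquad|F_t/N-\pi/4|\le Ce^{-3t/2}+N^{-0.37}. \tag{3.3}$$
By Lemma 2.2(b), we also have $F\ge cN$ throughout this period, off a rare event.

Rare events are harmless in what follows. The oscillation $\operatorname{osc}\xi$ never increases, and $(\operatorname{osc}\xi)^2\le4NV$. Moreover, $K/N$ and $\sup N/F$ have bounded moments on unit intervals.

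For inherited weights $\eta\ge0$ and $t\le\ell+1$, Lemma 2.1(a) gives
$$\mathbb E\mu_t\eta\le C\mu_0\eta,\qquad\text{and}\qquad\mathbb E\mu_t\eta\le C\mu_0(\eta\sin)+N^{-9}\mu_0\eta\quad\text{if }t\ge1. \tag{3.4}$$
Insert (3.3) and (3.4) into (3.2), and use Lemma 2.3 for the integral against $dK$. For weights $\eta$ of either sign, we obtain
$$|\mathbb E\bar\eta_t-\bar\eta_0|\le CN^{-1}\mu_0|\eta|,\qquad t\le\ell+1. \tag{3.5}$$

**Lemma 3.3.** *If $F_0\ge c_0N$, then $\mathbb EV_t\le Ce^{-ct/N}V_0$ for all $t$.*

*Proof.* Put $\eta=(\xi-\bar\xi_0)^2$, so that $W_t=\bar\eta_t-(\bar\xi_t-\bar\xi_0)^2$. The process
$$Y_t=e^{t/2}v_t\,\mu_t\bigl((\xi-\bar\xi_0)\sin\bigr)$$
is a martingale. Off a rare event, $|\bar\xi_\ell-\bar\xi_0|\ge c|Y_\ell|$. Keeping only the continuous quadratic variation of $Y$, and using (3.3) and Lemma 2.1(a), we get
$$\mathbb EY_\ell^2\ge\frac1N\int_0^\ell\mathbb E\bigl[e^sv_s^2\,\mu_s(\eta\cos^2)\bigr]ds\ge\frac{c\ell}NW_0-N^{-9}V_0 .$$
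Together with (3.4) and (3.5), this gives
$$\mathbb EW_\ell\le\Bigl(1-\frac{c\ell}N\Bigr)W_0+\frac CNV_0,\qquad\mathbb EV_t\le CW_0+N^{-5}V_0\quad(1\le t\le\ell+1).$$

Take $C_1$ large. Define $H=W+C_1V/N$ when $F\ge c_0N$, and $H=2(\operatorname{osc}\xi)^2$ otherwise.

If $F_0\ge c_0N$, the last display gives $\mathbb EH_\ell\le(1-c\ell/N)H_0$. If $F_0<c_0N$, then $\mathbb EH_\ell\le\frac23H_0$, because $\{F_\ell<c_0N\}$ is rare. In both cases $\mathbb EV_t\le CH_0$ for $1\le t\le\ell+1$. Iteration, together with (3.4) for $t\le1$, proves the lemma. ∎

*Proof of Theorem 3.1.* Lemma 3.3 applied to indicator weights shows that fixation occurs almost surely. Hence $\mathbb E\bar\xi_t\to\sum_jp_j\xi_j$. The change in this mean up to time $\ell+1$ is bounded by (3.5).

For later times $t$, condition on time $t-\ell$. Let $f$ be the part of $\cos^2$ orthogonal to $\sin$. Then $\langle\cos^2\rangle=\langle f\rangle$ and $|P_\ell f|\le Ce^{-2\ell}$.

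Apply Lemma 2.1(a) to $(\xi-\bar\xi_{t-\ell})f$ and to $(\xi-\bar\xi_{t-\ell})\sin$. Off a rare event, the conditional $L^2$ norm of $\langle f\rangle_t$ is at most
$$C\bigl(e^{-3\ell/2}+e^{\ell/2}N^{-1/2}\bigr)V_{t-\ell}^{1/2}\le CN^{-3/8}V_{t-\ell}^{1/2}.$$
By (3.3) and Lemma 3.3, the first integrand in (3.2) has mean absolute value at most $CN^{-1.74}e^{-ct/N}V_0^{1/2}$. The second integral contributes at most $CN^{-2}e^{-ct/N}V_0^{1/2}$ per unit time.

Integration over time gives a total of at most $CN^{-0.74}V_0^{1/2}$. Finally, $\mathbb E|\hat\xi_t-\bar\xi_t|\le CN^{-1}V_0^{1/2}$. ∎

## 4 Escape from thin horns

Return to the strip. The *level* of a point $(u,\theta)$ is $\lambda(u)=h(u,\pi/2)$. Put $\alpha(u)=\lambda'(u)$.

We call $h$ a *horn* if $\lambda$ maps $\mathbb R$ onto $\mathbb R$ and
$$0<\alpha(u)\le N^{-1/100},\qquad|\nabla h|+|\nabla^2h|\le2\alpha(u),\qquad\alpha(u)\le3\alpha(u')\ \text{ if }\ |\lambda(u)-\lambda(u')|\le1 .$$
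A wedge of angle $\pi\alpha\le\pi N^{-1/100}$ is the horn $h=\alpha u$.

Adding a constant to $h$ only changes the unit of time. We normalize by $\lambda(0)=0$ and write $\alpha=\alpha(0)$.

**Theorem 4.1.** *There is an absolute constant $L$ with the following property. Start all particles at level at least $0$. With probability $1-o(1)$, all particles are at level at least $1$ at some time not exceeding $2\alpha^{-3}$, before any particle reaches level $-L-2$. Here $o(1)\to0$ as $N\to\infty$, uniformly over horns and initial configurations.*

To prove the theorem, we may flatten $h$ below level $-L-3$, so that (2.2) holds. On any bounded range of levels, one level corresponds to a $u$-distance of order $1/\alpha$.

The first lemma fixes $L$.

**Lemma 4.2.** *Let $j\in\{-1,L+1\}$. Suppose at least $cN$ particles have level at least $j$ and $\rho\ge c$. With probability at least $1-1/N$, all particles have level at least $j-L$ at a certain deterministic time $t\le C\log N$.*

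*Proof.* With probability at least $c$, a path from one of these particles reaches a point with $\rho\ge e^j/4$ in bounded time. It can then remain in a small ball around that point. It therefore survives until time $t$ with probability at least $c\exp(-C_*e^{-2j}t)$, where $C_*$ does not depend on $L$.

Take $t=e^{2j}(\log N)/(5C_*)$. By Lemma 2.1(b), $v_t\ge N^{-1/4}$ off a rare event.

A path that ends below level $j-L$ stays below level $j-L+1$ throughout, except on a rare event. There its survival probability is at most $C\exp(-ce^{2L-2j}t)$, with constants independent of $L$. For large $L$ this is at most $N^{-3}$. Lemma 2.1(a) completes the proof. ∎

### 4.1 The Lyapunov function

Fix large constants $L'$ and $k$. Put
$$\phi=\min\{1,\max(\sin\theta,e^{-L'}\rho)\}.$$
Then $\phi=\sin\theta$ up to level $L'-1$, and $\phi\asymp\min(\rho,1)$ everywhere. In particular, $P_11\le C\phi$.

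Let $\xi(u)$ equal $e^{k\alpha u}$ up to level $L+2$, increase up to level $L+3$, and be constant afterwards. Choose it with $|\xi'|\le C\alpha$ and $|\xi''|\le C\alpha^2$.

Give particle $j$ the weight $\xi_j=\xi(u_j)$. Define $p_j,F,\bar\xi,V,W$ as in Section 3, with $\phi_j$ in place of $\sin\theta_j$. Our Lyapunov function is
$$\Psi=\sum_jp_j\xi_j .$$

Fix a small constant $c_1>0$. A configuration is

- *good* if at least $c_1N$ particles have $\rho\ge c_1$ and level at most $L+1$;
- *advanced* if at least $c_1N$ particles have $\rho\ge c_1$ and level greater than $L+1$.

By Lemma 2.2(b), being neither good nor advanced at time $1$ is rare from every start. Put $U=V+\alpha^2$ and
$$(\Gamma,U^*)=\begin{cases}(W+\alpha^2,\ U),&\text{if the configuration is good,}\\ (0,\ N^3\Phi U),&\text{otherwise.}\end{cases}$$

**Proposition 4.3.** *Suppose the lowest level of the initial configuration lies in $[-L-2,1)$. Then*
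$$\mathbb E\Psi_1-\Psi_0\ge c\Gamma-N^{-1/20}U^*,\qquad\operatorname{Var}\Psi_1\le N^{-1/20}U^*, \tag{4.1}$$
$$\mathbb E[U_1^*;\text{ not advanced at time }1]\le C\Gamma+\tfrac12U^*. \tag{4.2}$$

In this statement and its proof, quantities without a time index refer to time $0$. The proof occupies the next two subsections.

### 4.2 The selection gain

Give each ancestral line the weight $\omega=\xi(u_1)-\bar\xi$, where $u_1$ is its coordinate at time $1$. Under $\mathsf E_i$, its $L^{16}$ norm is at most $C(|\xi_i-\bar\xi|+\alpha)$. Put
$$Y=v_1\mu_1(\phi\omega),\qquad Z=v_1\mu_1\phi,\qquad z=\mathbb EZ .$$

**Lemma 4.4.** *For a good configuration as in Proposition 4.3, $c\Gamma\le\mathbb EY\le C\Gamma$.*

*Proof.* A path crosses half a level in the relevant range with probability $O(\alpha^{10})$. We absorb this error without further comment.

Choose $\bar u$, of level at most $L+3$, with $\xi(\bar u)=\bar\xi$. Put $m(u)=\exp(-\frac12e^{-2\lambda(u)})$. Since $\sum_i\phi_i(\xi_i-\bar\xi)=0$, the mean $\mathbb EY$ is the average over the initial particles of
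$$I=P_1[\phi(\xi-\bar\xi)]-m(\bar u)\,\phi\,(\xi-\bar\xi).$$

*Levels at most $L+4$.* Change measure using the martingale $\sin\theta_t\exp(\frac12\int_0^ta)$. Under the new measure $\hat{\mathsf E}$, the coordinate $u$ is still a martingale. We obtain
$$I/\phi=(m(u)-m(\bar u))(\xi-\bar\xi)+O(\alpha|\xi-\bar\xi|)+e,\qquad e=\hat{\mathsf E}\bigl[e^{-\frac12\int_0^1a}(\xi(u_1)-\xi(u))\bigr].$$
The first term is comparable to $\alpha|u-\bar u||\xi-\bar\xi|$. It absorbs the second term unless $|u-\bar u|\le C$.

Below level $L+3/2$, any unabsorbed error is at most $Ck\alpha^2\xi$, while
$$e\ge(ck^2-Ck)\alpha^2\xi .$$
These constants do not depend on $k$. For large $k$, it follows that $I\asymp\phi\,((\xi-\bar\xi)^2+\alpha^2)$.

Between levels $L+3/2$ and $L+4$, we have $|e|\le C\alpha^2$. Hence $I\ge\phi\,(c(\xi-\bar\xi)^2-C\alpha^2)$ there.

*Levels above $L+4$.* Here $\xi-\bar\xi\ge c$. We claim that $P_1\phi\ge(m(\bar u)+c)\phi$.

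If $\phi=\sin\theta$ at the starting point, the same change of measure proves the claim. Otherwise $\phi=\min(1,e^{-L'}\rho)$ there. The process $\rho$ has drift $O(e^{-L'})$ and bounded quadratic variation rate, and its expected lifetime up to time $1$ is $O(\min(\rho,1))$. Therefore $P_1\phi\ge(1-Ce^{-L'})\phi$. This proves the claim for large $L'$, and so $I\asymp\phi\,(\xi-\bar\xi)^2$.

*Summation.* Let $q$ be the fraction of $F$ carried above level $L+3/2$. A good configuration has a fixed fraction of $F$ below level $L+1$, so $W\ge cq$. The loss $C\alpha^2q$ is thus negligible compared with $W$. Summing over the particles proves the lemma. ∎

For a good start, define the remainder
$$R(\omega)=\sum_jp_j\omega_j-Y/z,$$
evaluated at time $1$. It is linear in $\omega$.

Off a rare event, we have $|Z-z|\le N^{-1/3}$, $v_1\ge c$ and $F_1\ge cN$. Theorem 3.1 then compares $\sum_jp_j\omega_j$ with $Y/Z$. We use Lemma 2.1(a) for the variance of $Y$, and Lemma 2.3 on the rare event. For any weight $\omega$ of the ancestral line, this gives
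$$\|R(\omega)\|_2\le CN^{-1/3}|\mathbb EY|+CN^{-2/3}\Bigl(\frac1N\sum_i(\mathsf E_i\omega^{16})^{1/8}\Bigr)^{1/2}. \tag{4.3}$$

For our weight, the right side is at most $C(N^{-1/3}U+N^{-2/3}U^{1/2})$. Since $\Psi_1=\bar\xi+Y/z+R(\omega)$, the variance bound in (4.1) follows for good starts.

If $U\ge N^{-6/5}$, then $N^{-2/3}U^{1/2}\le N^{-1/15}U$. In this case the drift bound for good starts follows from Lemma 4.4 and from Theorem 3.1 at time $0$.

For other starts, Lemma 2.3 gives $\mathbb E\max_j\omega_j^2\le CN^2\Phi U$. This proves the variance bound. When $U\ge N^{-6/5}$, the drift bound holds because $\Psi$ is bounded.

We next prove (4.2). Suppose the configurations at times $0$ and $1$ are good and $v_1\ge c$. Then $V_1\le Cv_1\mu_1\omega^2$. The mean of the right side is at most $C\Gamma$, because $P_11\le C\phi$.

In all other cases, Lemma 2.3 gives $\|U_1\|_2\le CN^2\Phi U$. Combine this with the moments of $\Phi_1$ and the rarity of the exceptional events to obtain (4.2).

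It remains to prove the drift bound when $U<N^{-6/5}$.

### 4.3 Straightening the channel

Assume $U<N^{-6/5}$. Then $|\xi_i-\bar\xi|\le N^{-1/10}$ for all $i$. All particles lie below level $2$, and $|\xi_i-\bar\xi|\asymp\alpha|u_i-\bar u|$.

Put $\bar a=a(\bar u,\pi/2)$ and $\sigma=(a/\bar a)^{1/2}$. Along an ancestral line,
$$du=\sigma\,dB^1,\qquad d\theta=\sigma\,dB^2,$$
where $B^1$ and $B^2$ are independent Brownian motions of variance $\bar a$.

We compare two systems on $[0,2]$.

- The *extended system* is the actual system until time $1$. It then continues as the interval system of speed $\bar a$, with inherited weights. Its angles at time $1$ are chosen to have sines $\phi_j$, which involves no change below level $L'-1$.
- The *straight system*, with expectation $\tilde{\mathbb E}$, has $d\theta=dB^2$ throughout.

In both systems, a line from particle $i$ also carries the linearized weight
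$$\tilde\omega=\xi_i-\bar\xi+\xi'(u_i)B^1_1 .$$
In the straight system, $B^1$ is independent of the genealogy. Evaluating at time $2$, we obtain the exact identities
$$\mathbb E\sum_jp_j\omega_j=\mathbb E\Psi_1-\bar\xi,\qquad\tilde{\mathbb E}\sum_jp_j\tilde\omega_j=\Psi_0-\bar\xi. \tag{4.4}$$

Let $\mathcal H$ be the Hellinger distance between the two laws of $(K_2,(\theta_j,\tilde\omega_j)_j)$ at time $2$.

**Lemma 4.5.** *For a good start, $\mathcal H^2\le CNU$. In general, $\mathcal H^2\le CN^2\Phi U$.*

*Proof.* Along a line from particle $i$, put
$$\eta_t=|\xi_i-\bar\xi|+\alpha\bigl(1+\sup_{s\le t\wedge1}|u_s-u_0|\bigr).$$
While $\eta$ is small, $\sigma-1$ and its first two derivatives are $O(\eta)$. For $t\le1$, define
$$\vartheta=\theta+(\sigma^{-1}-1)\sin\theta\cos\theta .$$
This coordinate has exactly the straight speed at both walls. Itô's formula gives
$$d\vartheta=dB^2+O(\eta\sin\vartheta)\cdot dB+O(\eta)\,dt .$$
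For $t>1$, put $\vartheta=\theta$.

Define a second angle along each line by $\tilde\theta_0=\theta_0$ and
$$d\tilde\theta=dB^2+\beta\,dt,\qquad\beta=-(\tilde\theta-\vartheta)\Bigl(\frac A{\sin^2\vartheta}+\frac1{2-t}\Bigr),$$
where $A$ is a large constant. Put
$$\kappa=\frac{\tilde\theta-\vartheta}{(2-t)\sin\vartheta}.$$
Then $|\beta|\le C|\kappa|/\sin\vartheta$. Initially $\kappa=O(\eta)$, and the redefinition of $\vartheta$ at time $1$ changes it to $O(|\kappa|+\eta)$. At other times,
$$d\kappa=\Bigl(\frac{(O(1)-A)\kappa}{\sin^2\vartheta}+\frac{O(\eta)}{\sin\vartheta}\Bigr)dt+O\Bigl(\frac{|\kappa|}{\sin\vartheta}+\eta\Bigr)\cdot dB .$$
For large $A$ and $1\le q\le16$, the drift of $\kappa^{2q}$ is therefore at most
$$-\kappa^{2q}/\sin^2\vartheta+C\eta^{2q}. \tag{4.5}$$

Stop each line when $|\kappa|+\eta$ reaches a small constant, and put $G=\sup\kappa^2+\eta^2$. Lenglart's inequality and (4.5) give
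$$(\mathsf E_iG^8)^{1/8}\le C\bigl((\xi_i-\bar\xi)^2+\alpha^2\bigr).$$

Let $T$ be the first time a line of the population is stopped. Before $T$ all speeds are comparable, so Lemma 2.2(a), applied to both phases, gives $\mathbb Ev_{2\wedge T}^{-1/3}\le C\Phi$. Lemma 2.3 therefore applies up to $T$, with $\gamma\le CU$.

Sum (4.5) with $q=1$ over the particles. Each death removes a nonnegative term and adds the donor's value of $\kappa^2$. For a good start, Lemma 2.3 gives
$$\mathbb E\int_0^{2\wedge T}\sum_j\beta_j^2\,dt+\mathbb P(T\le2)\le CNU. \tag{4.6}$$
In general the bound has an extra factor $N\Phi$.

Before $T$, we have $|\tilde\theta-\vartheta|\le\frac14(2-t)\sin\vartheta$. Hence $\tilde\theta$ and $\theta$ die at exactly the same times, and they agree at time $2$ on $\{T>2\}$. The angles $\tilde\theta_j$ thus form a straight system whose drivers have the added drifts $\beta_j$. Continue this system without drift after $T$.

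By Girsanov's theorem, its relative entropy with respect to the straight system is at most a constant times the first term in (4.6). Squared Hellinger distance is bounded by relative entropy, and also by twice the probability that a coupling fails. The lemma follows. ∎

*End of the proof of Proposition 4.3.* For any statistic $X$ of the data in Lemma 4.5,
$$|\mathbb EX-\tilde{\mathbb E}X|\le\mathcal H\bigl((\mathbb EX^2)^{1/2}+(\tilde{\mathbb E}X^2)^{1/2}\bigr). \tag{4.7}$$
Also, under $\mathsf E_i$, the difference $\omega-\tilde\omega$ has $L^{16}$ norm at most $C\alpha(|\xi_i-\bar\xi|+\alpha)$.

Suppose first that the start is not good. Apply (4.7) to $X=\sum_jp_j\tilde\omega_j$, and use Lemma 2.3 to bound $X$ and $\sum_jp_j(\omega_j-\tilde\omega_j)$. By (4.4),
$$|\mathbb E\Psi_1-\Psi_0|\le CN^2\Phi U,$$
as required.

Now suppose the start is good. Define $Y,Z,z,R$ at time $2$ in the extended system. This multiplies $\mathbb EY$ and $z$ by the same constant. The bound (4.3) holds in both systems, because their means of $Z$ differ by $O(U^{1/2})$.

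In the straight system, the variable $Y$ formed with $\tilde\omega$ has mean zero. Hence (4.4) gives
$$\mathbb E\Psi_1-\Psi_0=z^{-1}\mathbb EY+\mathbb ER(\omega-\tilde\omega)+(\mathbb E-\tilde{\mathbb E})R(\tilde\omega).$$
The first term is at least $c\Gamma$. By (4.3), the second is $O(N^{-1/3}U)$. By (4.3), (4.7) and Lemma 4.5, the absolute value of the third is at most
$$C(NU)^{1/2}\cdot N^{-2/3}U^{1/2}=CN^{-1/6}U .$$
This proves (4.1). ∎

### 4.4 Proof of Theorem 4.1

Let $\nu$ be the first integer $n\ge1$ at which the configuration is advanced or its lowest level is outside $[-L-2,1)$. The function $\Psi$ is bounded, and $\mathbb E[U_1^*;\nu>1]\le C$. Summing (4.1) and (4.2), first over a finite horizon, gives
$$\mathbb E\sum_{1\le n<\nu}U_n^*\le C .$$

In particular, $\mathbb E\nu\le C\alpha^{-2}$. Moreover, the accumulated negative drift of $\Psi$ and its quadratic variation both have mean $O(N^{-1/20})$. By Lemma 2.2(c), $\Psi_1\ge1-o(1)$ with probability $1-o(1)$. Doob's inequality now shows that, with probability $1-o(1)$,
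$$\nu\le\alpha^{-3}\qquad\text{and}\qquad\Psi_n\ge1-o(1)\quad\text{for }1\le n\le\nu. \tag{4.8}$$

Consider a good configuration with $\Psi\ge1-o(1)$. By Theorem 3.1, at least $cN$ of its particles have level at least $-1$ and $\rho\ge c$. Lemma 4.2 then applies with $j=-1$.

Consequently, in each period of length $C\log N$, with conditional probability at least $1/2$, one of three things happens: $\nu$ occurs, (4.8) fails, or all particles are at level at least $-L-1$ at some moment.

By Lemma 2.2(c), with probability $1-o(1)$ no line moves more than $\alpha^{-1/4}$ in any unit interval before time $2\alpha^{-3}$. On this event, a line can reach level $-L-2$ only after staying below level $-L-1$ for a time greater than $\alpha^{-1/2}$. The probability that (4.8) holds and this happens before time $\nu+C\log N$ is at most
$$C\alpha^{-3}\,2^{-c\alpha^{-1/2}/\log N}=o(1).$$

Thus, with probability $1-o(1)$, at time $\nu$ either all levels are at least $1$ or the configuration is advanced. In the second case, Lemma 4.2 with $j=L+1$ finishes the proof. ∎

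## 5 Escape from every wedge

**Proposition 5.1.** *Consider a wedge of any angle in $(0,2\pi]$ and any initial configuration. Almost surely there is $b>0$ such that, for every $A>M_0$, the process $M$ reaches $A$ before $\tau_\infty$ and before falling to $b$.*

*Proof.* Write the angle as $\pi/p$, and put $B=N^{1/100}$.

**Thin wedges: $p\ge B$.** Apply Theorem 4.1 repeatedly, each time normalizing at the current lowest level. We call each application a *stage*. A stage ends on success, on a fall by $L+2$, or at the time limit.

The levels $\lambda_n$ at the ends of the stages dominate a random walk with positive drift. They are therefore bounded below, and Lemma 2.2(a) excludes explosion. In the original time units, a stage starting at level $\lambda_n$ lasts at most $2p^3e^{2\lambda_n}$. Consequently, the lowest level at time $t$ eventually exceeds $\frac13\log t$.

Apply Lemma 2.2(b) on $[2^{n-1},2^{n+1}]$, with $h$ flattened below level $\frac14\log2^n$ and with $k$ a large constant. The Borel–Cantelli lemma shows that eventually $M\ge2^{n/10}$ on $[2^n,2^{n+1}]$. This proves the assertion.

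**Reflex wedges: $p<1$.** The complement is convex, so the depth $\delta$ satisfies $\Delta\delta^2\ge2$. The sum $\sum_i\delta_i^2$ increases at deaths and dominates a squared Bessel process of dimension $N$. The assertion follows from (2.1).

**The remaining wedges: $1\le p\le B$.** We show that, from $M=1$, the process $M$ reaches $2$ before $1/N$, within a bounded time, with probability at least $1-N^{-c}$. By scaling, $\log M$ then dominates a random walk with positive drift along a sequence of stopping times, and the assertion follows.

*Step 1: many particles reach depth $1/B$.* Off a rare event, the deepest particle moves less than $1/2$ up to time $1/B$. Choose a smooth $f$ with values in $[0,1]$ that equals $1$ within distance $1/2$ of its starting point, is supported in the wedge, and satisfies $|\nabla f|^2\le Cf$ and $\Delta f\ge-Cf$.

Until that particle has moved $1/2$, the process $\log(N\mu f)$ lies in $[0,\log N]$. It has drift at least $-C$ and gains at least $1/(2N)$ in mean at each death. The expected number of deaths is therefore at most $CN\log N$.

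Divide $[0,1/B]$ into about $B^{1/2}$ equal periods. In each period, off a rare event, the free Brownian continuations of at least $N/2$ particles end at distance at least $1/B$ from the boundary. Each such particle has either died or reached depth $1/B$.

By Markov's inequality, with probability $1-N^{-c}$ some period has fewer than $N/4$ deaths. At its end, at least $N/4$ particles have depth at least $1/B$.

*Step 2: the population moves outward.* Restart at that time and multiply lengths by $B$. We may assume that all depths remain below $2B$. In polar coordinates, put $\psi=p^{-1}r\sin p\varphi$, which is comparable to $\delta$. Let $\pi_n$ be the $\psi$-weighted empirical law of the radii at time $n$.

For radial $g$, we have $P_t(\psi g)=\psi Q_tg$. Here $Q$ is the semigroup of a four-dimensional Bessel process killed at the nonincreasing rate $(p^2-1)/(2r^2)$. Let $Q^0$ be the semigroup without killing. For every law $\pi$ and every bounded increasing $g$,
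$$\pi Q_1g/\pi Q_11\ge\pi Q_1^0g. \tag{5.1}$$
Indeed, the derivative of $\pi Q_sQ^0_{1-s}g/\pi Q_s1$ in $s$ is minus the covariance of a nonincreasing function and an increasing function.

We claim that, off a rare event,
$$\mu_n\psi\ge c/B\qquad\text{and}\qquad\pi_n\{r\ge p/2\}\ge c\qquad\text{for all }n\le\lceil B^6\rceil. \tag{5.2}$$
Both bounds hold initially. Assume them up to time $n$.

The survival probability $s=\mu_nP_11$ is at least $c\mu_n\psi/B$. By comparison with a half-plane, a path is alive and within distance $x$ of the boundary at time $1$ with probability at most $Cx^2$. Lemma 2.1(b) therefore gives
$$\mu_{n+1}\psi\ge c\sqrt s\ge c(\mu_n\psi/B)^{1/2}.$$
This preserves the first bound in (5.2).

The same lemma, with $\psi$ truncated at $CB$, and (5.1) give
$$\pi_{n+1}g\ge\pi_nQ_1^0g-CB^2N^{-1/3}$$
for each increasing $g$ with values in $[0,1]$. We need this only for polynomially many functions $g$, and the errors add up to $o(1)$. Comparison with the Bessel process proves the second bound in (5.2). It also gives $\pi_n\{r\ge B^3\}\ge c$ at the last time $n$.

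*Step 3: conclusion.* At radius $B^3$ the wedge has width at least $cB^2$. Start one path from the final empirical measure. With probability at least $cB^{-2}$, it stays at depth at least $c/B$ for a time $B^2$ and ends at depth greater than $2B$. By Lemma 2.1(b), some ancestral line does so, off a rare event.

The same argument applied to (5.2) shows that $M\ge c/B$ between the earlier integer times. In the original units, this lower bound exceeds $1/N$. ∎

This fixes $N_0$.

## 6 Non-extinction in bounded domains

Fix $N\ge N_0$ and a domain $D$ as in Theorem 1.1. Constants may now depend on both. Let $D_\epsilon$ be obtained from $D$ by removing the part of each cusp within distance $\epsilon$ of its tip.

### 6.1 Away from the cusps

**Lemma 6.1.** *For every $\epsilon>0$ there is $r_0>0$ such that, from every configuration in $D_\epsilon$, the process $M$ enters $[r_0,\infty)$ before $\tau_\infty$ with probability at least $1/2$.*

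*Proof.* We claim that there is $A$ with the following property. Every configuration in $D_{\epsilon/2}$ with $M_0=r\le1/A$ admits a stopping time $\sigma<\tau_\infty$ such that

- up to $\sigma$, the process $M$ stays in $[r/A,Ar]$ and no ancestral line moves farther than $Ar$;
- $\mathbb E\log(M_\sigma/r)\ge1$.

Otherwise, take a counterexample for each $A=n$, and rescale by $1/r$ about its deepest particle. Along a subsequence, the boundary seen from this particle converges locally uniformly to that of a wedge of positive angle, possibly a half-plane. For convex domains, this follows from the one-sided continuity of the tangent directions.

The collapse of Lemma 2.4 has probability at least $c_N$. The rescaled configurations after collapse lie in a compact set, so we may assume that they converge in law.

Start the system in the limiting wedge from the limiting law. Proposition 5.1 gives a deterministic $b<1/2$ such that, with probability at least $1/2$, the process $M$ reaches every large value before falling to $2b$. Choose $A'$ with
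$$\tfrac14c_N\log A'\ge1+\log(1/b).$$

Reaching $2A'$ involves finitely many deaths and a finite displacement. With common drivers and donors, each finite sequence of deaths converges along our subsequence. Indeed, a Brownian path leaves a wedge away from its vertex and crosses the side immediately.

Now stop when $M/r$ leaves $(b,A')$, or at large bounds on the rescaled time and displacement. For large $n$, this stopping time has both required properties. This contradiction proves the claim.

Iterate the claim, and let $r_n$ be the successive values of $M$. Stop when $r_n\ge r_0$ or a particle leaves $D_{\epsilon/2}$. By Jensen's inequality, the conditional mean of $r_{n+1}$ is at least $e\,r_n$. Hence the sum of the $r_n$ before stopping has mean at most $Ar_0$.

The iteration terminates, because $\log r_n$ has bounded increments and positive drift. The total displacement has mean at most $A^2r_0$. Taking $r_0$ small proves the lemma. ∎

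### 6.2 Inside a cusp

**Lemma 6.2.** *There is $\epsilon>0$ such that, from any configuration produced by the collapse of Lemma 2.4, all particles lie in $D_\epsilon$ at some time before $\tau_\infty$, with probability at least $1/2$.*

*Proof.* We first show that a cusp is a horn near its tip. Write the cusp as $\{g_0(x)<y<g_1(x)\}$ for small $x>0$. Its width satisfies $w=g_1-g_0\sim bx^m$ with $m\ge2$. Map a half-strip onto it by a conformal map $\mathcal F$ that sends $u=-\infty$ to the tip.

After rescaling by the local width, the cusp converges smoothly to a strip. Thus $\mathcal F'\sim w/\pi$, and each higher derivative of $\mathcal F$ is $O(w)$. In particular, $w$ is comparable to a negative power of $|u|$.

The harmonic function $\arg\mathcal F'$ has boundary values $\arctan g_0'$ and $\arctan g_1'$. Their $u$-derivatives are $O(w)$, and their difference is $(1+o(1))w'$. Subtract from $\arg\mathcal F'$ the linear interpolation of these boundary values. The difference vanishes on the walls and has Laplacian $O(w)$ in $C^1$. The exponential decay of the Green function of the strip and Schauder's estimates show that it is $O(w)$ in $C^2$.

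Since $w=o(w')$, the Cauchy–Riemann equations give, for $h=\log|\mathcal F'|$,
$$\alpha(u)\sim w'/\pi\sim b'e^{(1-1/m)\lambda(u)},\qquad|\partial_\theta h|+|\nabla^2h|=o(\alpha(u)).$$
So $h$ agrees with a horn below some level.

Choose a much lower level $\lambda_*$. It suffices to treat collapsed configurations with a particle below $\lambda_*$. Run the stages of Theorem 4.1 in the horn until all particles are above $\lambda_*$. This happens almost surely. We must check that no particle leaves the region where the horn agrees with $D$.

Suppose a stage starts with $u$-diameter at most $\alpha^{-4/5}$. This holds for the first stage. Since $N$ is now fixed and $\alpha$ is small, Lemmas 2.2(c) and 2.4 give the following during the stage, except with probability $C\alpha$:

- no line moves more than $\alpha^{-1/4}$ in a unit of time;
- every period of length $\alpha^{-1/2}$ contains a collapse.

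On this event the stage lasts longer than $\alpha^{-1/2}$. The diameter stays below $2\alpha^{-4/5}$, which is less than one level, and it is at most $C\alpha^{-3/4}$ at the end. The hypothesis therefore passes to the next stage.

The levels dominate a random walk with positive drift, and $\alpha\le Ce^{\lambda/2}$. The expected sum of the exceptional probabilities is thus at most $Ce^{\lambda_*/2}$. Choose $\lambda_*$ to make this less than $1/2$, and choose $\epsilon$ accordingly. ∎

*Proof of Theorem 1.1.* By Lemmas 2.4, 6.2 and 6.1, there are $r_0,c>0$ such that, from every configuration, $M$ enters $[r_0,\infty)$ before $\tau_\infty$ with probability at least $c$.

Apply this at the times $\tau_n$. By Lévy's zero–one law, almost surely $M\ge r_0$ at some time in $[\tau_n,\tau_\infty)$ for every $n$. By (2.1), this is impossible when $\tau_\infty<\infty$. ∎

## References

[1] K. Burdzy, R. Hołyst, D. Ingerman and P. March, Configurational transition in a Fleming–Viot-type model and probabilistic interpretation of Laplacian eigenfunctions, *J. Phys. A* 29 (1996).

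[2] K. Burdzy, R. Hołyst and P. March, A Fleming–Viot particle representation of the Dirichlet Laplacian, *Comm. Math. Phys.* 214 (2000).

[3] Y. Lin and T. Lu, Branching explosion of Brownian Fleming–Viot systems, arXiv:2610.18802.

[4] M. Bieniek, K. Burdzy and S. Finch, Non-extinction of a Fleming–Viot particle model, *Probab. Theory Related Fields* 153 (2012), 293–332.

[5] G. R. Price, Selection and covariance, *Nature* 227 (1970).

[6] J.-U. Löbus, A stationary Fleming–Viot type Brownian particle system, *Math. Z.* 263 (2009).

[7] I. Grigorescu and M. Kang, Immortal particle for a catalytic branching process, *Probab. Theory Related Fields* 153 (2012).

[8] M. Kwaśnicki, Fleming–Viot couples live forever, *Probab. Theory Related Fields* (2024).

[9] K. Burdzy and J. Engländer, The spine of the Fleming–Viot process driven by Brownian motion, *Ann. Probab.* 52 (2024), 983–1015.

[10] D. Villemonais, General approximation method for the distribution of Markov processes conditioned not to be killed, *ESAIM Probab. Stat.* 18 (2014).

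[11] F. Cérou, B. Delyon, A. Guyader and M. Rousset, A central limit theorem for Fleming–Viot particle systems, *Ann. Inst. Henri Poincaré Probab. Stat.* 56 (2020).

[12] O. Tough, Scaling limit of the Fleming–Viot multi-colour process, *Ann. Probab.* 51 (2023).

[13] M. Arnaudon, A. Thalmaier and F.-Y. Wang, Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below, *Bull. Sci. Math.* 130 (2006).
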